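\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fie}{\Bbbk}
\newcommand{\charf}{\operatorname{char}\fie}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\toba}{\mathfrak{B}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\trid}{\triangleright}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ot}{\otimes}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Hurwitz orbits in four layers]{Hurwitz orbits in four layers and
Nichols algebras with many cubic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof, over any field, of the theorem of Heckenberger,
Lochmann and Vendramin on Nichols algebras with many cubic relations over
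braided racks. All Hurwitz orbits that need attention turn out to consist of
four layers, so that one estimate replaces the list of orbits and their
immunities. The Hilbert series of the Nichols algebras of dimension $432$ and
$5184$, originally found with Gr\"obner bases, are derived by hand from a
subalgebra with two generators.
\end{abstract}

\maketitle

\section*{Introduction}

The Lifting Method \cite{AS98} places Nichols algebras at the centre of the
classification of pointed Hopf algebras. For irreducible Yetter-Drinfeld
modules over non-abelian groups, finite-dimensional Nichols algebras are rare
\cite{FK}, \cite{MS}, \cite{AG}, and infinite dimension is hard to establish:
for the transpositions of $\mathbb{S}_6$ this was achieved only recently
\cite{FK6}.

The Hilbert series of the known examples are products of quantum integers.
Gra\~na, Heckenberger and Vendramin \cite{GHV} drew from this an inequality in
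degree two and classified its solutions. Heckenberger, Lochmann and Vendramin
\cite{HLV} allowed quantum integers in $t^2$ as well, and arrived at an
inequality in degree three. For braided racks they showed that the
factorization, the inequality, and membership in a short list are equivalent.
This is Theorem~\ref{thm:main} below. Their proof determines eight types of
Hurwitz orbits and an invariant, the immunity, of each. It then classifies racks
degree by degree, in part through $3$-transposition groups, and treats two new
Nichols algebras by computer. The sequel \cite{HLV2} extends the same method to
more racks.

We reprove the theorem with three changes.
\begin{itemize}
\item Apart from the orbits in which one entry commutes with the other two,
every Hurwitz orbit consists of four translates of a single orbit of
$\sigma_1\sigma_2$. The kernel of the shuffle map is then described by the same
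four linear equations in all cases. No tables of triples, graphs or
determinants are needed.
\item The racks that survive the inequality are found by one elementary
argument, without any classification of groups.
\item The two new Nichols algebras are tensor products of subalgebras with at
most two generators. A common set of at most twelve words in each degree spans
the two-generator subalgebras, and this yields both Hilbert series by hand.
\end{itemize}
The first two points give the classification. The third is independent of them
and serves only to remove the Gr\"obner basis computations.

No result of \cite{HLV} or \cite{HLV2} is used. Like \cite{HLV}, we take from
\cite{GHV} the generators of some centralizers and the Hilbert series of the
older examples; the latter rest in part on computer algebra. The only other
input beyond basic theory is a theorem of Skryabin on coideal subalgebras
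\cite{Sk}.

Several ideas are borrowed. Splitting the kernel along Hurwitz orbits and
propagating zeros through three-term equations is the method of \cite{HLV}, and
Lemma~\ref{lem:cycle} is essentially there as well. In \cite{HLV2}, Hurwitz
orbits are studied as coverings of $\mathrm{PSL}(2,\mathbb{Z})$-spaces. Our
layers resemble the fibres over a four-point space in that paper, but they are
orbits of $\sigma_1\sigma_2$ instead of the centre, and this makes one
description fit all cases. The geometry of lines in Section~\ref{sec:racks} is
familiar from $3$-transposition theory \cite{Asch}. Tensor decompositions along
subsets of the generators are known for Fomin-Kirillov algebras \cite{FP},
\cite{BLM}, and coideal subalgebras for the tetrahedron rack are studied in
\cite{HS}. The relation of degree $12$ in Lemma~\ref{lem:ell} was found in
\cite{HLV}, and \eqref{eq:six} is a shorter form of the relation of degree $6$
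given there. We verify both directly.

The paper is organized as follows. Section~\ref{sec:H} describes the Hurwitz
orbits. In Section~\ref{sec:NA} we state the theorem, prove its easy
implications, and bound the kernel on each orbit. The bounds are added up in
Section~\ref{sec:ineq}, and the remaining racks are determined in
Section~\ref{sec:racks}. Section~\ref{sec:two} computes the two Hilbert series,
and Section~\ref{sec:proof} finishes the proof. The list of Nichols algebras is
in the appendix.

\section{Braided racks and Hurwitz orbits}\label{sec:H}

\subsection{Braided racks}

Let $G$ be a non-abelian group generated by a finite conjugacy class $X$. We
regard $X$ as a rack with $x\trid y=\varphi_x(y)=xyx^{-1}$, and we assume that
$X$ is \emph{braided}: any $x,y\in X$ satisfy $xy=yx$ or $xyx=yxy$. Write
$x\sim y$ if $xy\ne yx$, and put
\[
 d=\#X,\qquad k=\#\{y\in X\mid y\sim x\}.
\]
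The number $k\ge2$, called $k_3$ in \cite{HLV}, does not depend on $x$.

If $x\sim y$, then conjugation by $xyx$ interchanges $x$ and $y$, and
\begin{equation}\label{eq:tri}
 z=x\trid y\quad\text{satisfies}\quad
 z=y^{-1}\trid x,\quad y\trid z=x,\quad z\trid x=y.
\end{equation}
Thus $x,y,z$ are pairwise non-commuting, each is determined by the other two,
and an element commuting with two of them commutes with the third.

\begin{lemma}\label{lem:cycle}
Let $x\sim y$ and $y_i=x^i\trid y$ for $i\in\mathbb{Z}$. Then
\[
 y_i\trid y_{i+1}=x,\qquad y_i\trid x=y_{i-1},\qquad y_i\trid y_{i+2}=y_{i-2},
\]
and the period of the sequence $(y_i)$ is $2$, $3$, $4$ or $6$.
\end{lemma}

\begin{proof}
The first two formulas are \eqref{eq:tri}. They give
$y_i\trid(x\trid y_{i+1})=y_{i-1}\trid x=y_{i-2}$. If $y_2\ne y_{-2}$, then
$y_2\trid y_{-2}=y_0=y_2\trid y_4$ by \eqref{eq:tri}, so $y_{-2}=y_4$.
\end{proof}

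We will meet the classes $\mathbb{D}_3$, $\mathcal{A}$, $\mathcal{C}$ of
transpositions in $\mathbb{S}_3$, $\mathbb{S}_4$, $\mathbb{S}_5$, a class
$\mathcal{T}$ of $3$-cycles in $\mathbb{A}_4$, the class $\mathcal{B}$ of
$4$-cycles in $\mathbb{S}_4$, and for $\alpha\in\{3,5\}$ the rack
$\Aff(7,\alpha)$, which is $\F_7$ with $x\trid y=(1-\alpha)x+\alpha y$. All
seven are braided.

\subsection{Hurwitz orbits}

The braid group on three strands acts on $X^3$ by
\[
 \sigma_1(x,y,z)=(x\trid y,x,z),\qquad \sigma_2(x,y,z)=(x,y\trid z,y).
\]
Its orbits are the \emph{Hurwitz orbits}. Put $\tau=\sigma_1\sigma_2$, so that
$\tau(x,y,z)=(xy\trid z,x,y)$. The $\sigma_1$-cycle of $(x,y,z)$ has length $3$
if $x\sim y$ and length at most $2$ otherwise. The same holds for $\sigma_2$ and
the pair $y,z$.

\begin{definition}
A triple $(x,y,z)$ is \emph{linked} if $x\sim y\sim z$.
\end{definition}

\begin{lemma}\label{lem:unlinked}
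Let $\cO$ be a Hurwitz orbit without linked triples and not of the form
$\{(x,x,x)\}$. Then there is $u\in X$ which occurs exactly once in each triple
of $\cO$ and commutes with the other two entries.
\end{lemma}

\begin{proof}
Let $\bx=(x,y,z)\in\cO$. If $x\sim z\sim y$, then $xy=yx$ and $\sigma_2\bx$ is
linked. If $y\sim x\sim z$, then $yz=zy$ and $\sigma_1^{-1}\bx$ is linked. So no
entry fails to commute with both others, and hence some entry $u$ commutes with
both. If $u$ occurs twice, all entries commute and we take the third entry
instead. The stated property of $u$ is preserved by $\sigma_1$ and $\sigma_2$.
\end{proof}

\begin{prop}\label{pro:layers}
Let $\cO$ be a Hurwitz orbit containing a linked triple. Then $\cO$ contains a
$\tau$-orbit $R$ of linked triples. For any such $R$, the number $N=\#R$ is $2$,
$3$, $4$ or $6$, and $\cO$ is the disjoint union of the four layers
\[
 R,\qquad A=\sigma_1R,\qquad P=\sigma_1^{-1}R=\sigma_2R,\qquad B=\sigma_2^{-1}R.
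\]
On the layers, $\sigma_1$ acts as the $3$-cycle $(R\,A\,P)$ and $\sigma_2$ as
$(R\,P\,B)$. The set of linked triples in $\cO$ is $R\cup P$ if $N\in\{2,4\}$,
and is $\cO$ if $N\in\{3,6\}$.
\end{prop}

We call $N=\#\cO/4$ the \emph{width} of $\cO$.

\begin{proof}
If $\bx=(x,y,z)$ is linked and $x\sim z$, then $\sigma_1\bx$ and
$\sigma_2^{-1}\bx$ are linked. So either all of $\cO$ is linked, and any
$\tau$-orbit will do, or $\cO$ contains a linked $\bx$ with $xz=zx$. In the
latter case $\tau\bx=(w,x,y)$ is again linked with commuting outer entries.
Indeed, $w=xy\trid z$ commutes with $xy\trid x=y$, and $w=xz^{-1}\trid y$ does
not commute with $xz^{-1}\trid x=x$. Thus $R$ exists, and $N>1$.

Both $\sigma_1^3$ and $\sigma_2^3$ fix $R$ pointwise. From
$\tau^2=\sigma_1^2\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2^2$ we get
\[
 \sigma_2(\sigma_1r)=\sigma_1(\tau^2r),\qquad
 \sigma_1(\sigma_2^{-1}r)=\sigma_2^{-1}(\tau^2r)\qquad(r\in R).
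\]
Hence the layers are permuted as claimed, and they cover $\cO$. Moreover, the
$\sigma_2$-cycles in $A$ and the $\sigma_1$-cycles in $B$ have length
$N/\gcd(N,2)$. This length is at most $3$, and it equals $3$ exactly when $A$
and $B$ consist of linked triples. The triples in $P$ are linked, since their
$\sigma_1$- and $\sigma_2$-cycles meet $R$. This gives the values of $N$ and the
last claim.

The two $3$-cycles generate a group which is transitive on pairs of layers, so
it remains to show that $R\cap A=\emptyset$. We may assume that $N\in\{3,6\}$.
The elements of $R$ are the triples $(x_i,x_{i+1},x_{i+2})$ of a sequence of
period $N$. Here $x_i\ne x_{i+1}$, and also $x_i\ne x_{i+2}$, because
$\tau(x,y,x)=(y,x,y)$ would give $N=2$. So equal terms have indices congruent
modulo $3$. An equation $\sigma_1(x_i,x_{i+1},x_{i+2})=(x_j,x_{j+1},x_{j+2})$
would therefore give both $i\equiv j+1$ and $i\equiv j\pmod 3$.
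\end{proof}

\begin{lemma}\label{lem:count}
Let $l_N$ be the number of Hurwitz orbits of width $N$. Then $l_2=dk/2$ and
$12l_3=dm$, where $m\le k$ is a multiple of $3$. Further,
\[
 l_4/3+l_6=d(k^2-2k-m)/24.
\]
\end{lemma}

\begin{proof}
Each of the $dk$ linked triples $(x,y,x)$ lies in a $\tau$-orbit
$\{(x,y,x),(y,x,y)\}$. An orbit of width $2$ contains just two such triples,
since those in $P$ have distinct outer entries. Thus $l_2=dk/2$.

Let $m$ be the number of triples with a given first entry that lie in orbits of
width $3$. Then $12l_3=dm$, and $\sigma_2$ permutes these $m$ triples in cycles
of length $3$. In such an orbit all $\tau$-orbits have size $3$, so
$\tau(x,y,z)=(z,x,y)$, that is, $xy\trid z=z$. Applied to $(y,z,x)$ this gives
$z\trid x=y^{-1}\trid x$, which by \eqref{eq:tri} means $z=x^2\trid y$. Hence
$m\le k$.

Finally, counting linked triples gives $dk^2=4l_2+12l_3+8l_4+24l_6$.
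\end{proof}

\section{Nichols algebras over groups}\label{sec:NA}

We refer to \cite{AS02} for the basic theory. Let $\fie$ be a field, $g\in X$,
and $\rho$ a finite-dimensional absolutely irreducible representation of
$C_G(g)$. Let $V=M(g,\rho)=\bigoplus_{x\in X}V_x$ be the induced Yetter-Drinfeld
module. Its braiding is $c(v\ot w)=xw\ot v$ for $v\in V_x$. Each $V_x$ has
dimension $e=\deg\rho$, and $x$ acts on $V_x$ by the scalar $q=\rho(g)$. The
component $\toba_n(V)$ of the Nichols algebra is $V^{\ot n}/\ker S_n$, where
$S_n$ is the quantum symmetrizer. We write $\Hilb$ for Hilbert series, and
$(n)_t=\sum_{0\le i<n}t^i$ for $n\le\infty$.

\subsection{The main theorem}

\begin{theorem}[Heckenberger, Lochmann, Vendramin]\label{thm:main}
Let $G$ be a non-abelian group generated by a finite conjugacy class $X$ which
is a braided rack, and let $V=M(g,\rho)$ be as above. The following are
equivalent.
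\begin{enumerate}
\item $\Hilb_{\toba(V)}(t)$ is a product of factors $(n)_t$ and $(n)_{t^2}$
with $2\le n\le\infty$.
\item $\dim\toba_3(V)\le\dim V\,\bigl(\dim\toba_2(V)-\frac13((\dim V)^2-1)\bigr)$.
\item $\dim\ker(1+c_{12}+c_{12}c_{23})\ge\frac13\dim V\,((\dim V)^2-1)$.
\item $\rho$ has degree one and $(X,\rho)$ is listed in Table~\ref{tab:list}.
\end{enumerate}
\end{theorem}

Following \cite{HLV}, we say that $\toba(V)$ has \emph{many cubic relations} if
(3) holds. Put $T=1+c_{12}+c_{12}c_{23}$.

\begin{proof}[Proof of {\rm(1)$\Rightarrow$(2)$\Rightarrow$(3)}]
Let $n_i=\dim\toba_i(V)$. The coefficients of $t$ and $t^3$ in
$\log\Hilb_{\toba(V)}(t)$ are $n_1$ and $n_3-n_1n_2+n_1^3/3$. So (2) says that
the second is at most one third of the first. This condition is preserved by
products, and it holds for $(n)_t$ and $(n)_{t^2}$. Hence (1) implies (2).

Since $S_3=(1+c_{23})T$, we have $n_1^3-n_3\le n_1(n_1^2-n_2)+\dim\ker T$. Thus
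$\dim\ker T\ge n_1n_2-n_3$, and (2) implies (3).
\end{proof}

The other two implications are proved in Section~\ref{sec:proof}.

\subsection{The kernel on a Hurwitz orbit}

For $Y\subseteq X^3$ let $V_Y$ be the sum of the spaces $V_x\ot V_y\ot V_z$ with
$(x,y,z)\in Y$, and let $v_Y$ be the component of $v\in V^{\ot3}$ in $V_Y$. Then
$\ker T$ is the direct sum of the spaces $K_\cO=V_\cO\cap\ker T$. Multiplying
$T$ by $c_{12}^{-1}$, we see that $v\in\ker T$ if and only if
\begin{equation}\label{eq:three}
 v_{\bx}+c_{12}^{-1}v_{\sigma_1\bx}+c_{23}v_{\sigma_2^{-1}\bx}=0
 \qquad\text{for all }\bx\in X^3.
\end{equation}

Let $\kappa$ be the dimension of the kernel of $1+c$ on $V_x\ot V_x$. There $c$
is $q$ times the flip, so $\kappa\le e(e+1)/2$. If $e=1$, then $\kappa=1$ for
$q=-1$ and $\kappa=0$ otherwise. For $e=1$ and $x\sim y$, let $\lambda(x,y)$ be
the scalar by which $c^3$ acts on $V_x\ot V_y$. It is invariant under
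conjugation, and hence symmetric in $x$ and $y$.

\begin{prop}\label{pro:kernel}
Let $\cO$ be a Hurwitz orbit.
\begin{enumerate}
\item If $\cO=\{(x,x,x)\}$, then $\dim K_\cO\le e^3-e\kappa$. If also $e=1$,
then $K_\cO=0$ unless $1+q+q^2=0$.
\item If $\cO$ is as in Lemma~\ref{lem:unlinked}, then
$\dim K_\cO\le e^3\,\#\cO/3$.
\item If $\cO$ has width $N$, then $\dim K_\cO\le(N+1)e^3$.
\item If $\cO$ has width $2$, then $\dim K_\cO\le2e^3+e\kappa$.
\item If $\cO$ contains a linked triple $(x,y,x)$, $e=1$ and
$\lambda(x,y)\ne-1$, then $\dim K_\cO\le1+\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v\in K_\cO$.

(1) The map $T$ is the identity on $\ker(1+c_{23})$. For $e=1$ it is
multiplication by $1+q+q^2$.

(2) Split $\cO$ into three parts of equal size according to the position of $u$,
and write $v=v_1+v_2+v_3$ accordingly. Then
$(1+c_{23})v_1+c_{12}^{-1}v_2=0$ and $v_2+c_{12}^{-1}v_1+c_{23}v_3=0$ by
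\eqref{eq:three}. So $v_1$ determines $v$.

(3) By Proposition~\ref{pro:layers}, the equations \eqref{eq:three} read
\begin{align}
 v_R+c_{12}^{-1}v_A+c_{23}v_B&=0,\tag{R}\\
 (1+c_{23})v_A+c_{12}^{-1}v_P&=0,\tag{A}\\
 v_P+(c_{12}^{-1}+c_{23})v_R&=0,\tag{P}\\
 (1+c_{12}^{-1})v_B+c_{23}v_P&=0.\tag{B}
\end{align}
Fix $r\in R$ and suppose that $v_A=0$ and $v_r=0$. Then $v_P=0$ by (A), so
$(1+c_{12}c_{23})v_R=0$ by (P). Since $\tau$ is transitive on $R$, this gives
$v_R=0$. Finally $v_B=0$ by (R).

(4) Let $R=\{r,r'\}$. The triples in $A$ are fixed by $\sigma_2$. Suppose that
$v_r=0$ and $v_{\sigma_1r}=0$. Then \eqref{eq:three} at $\sigma_1r$ gives
$v_{\sigma_1^{-1}r}=0$, and \eqref{eq:three} at $\sigma_1^{-1}r$ gives
$v_{r'}=0$. So $v_R$ and $v_P$ vanish. By (R), $v$ is determined by
$v_{\sigma_1r'}$. By (A), this component lies in the kernel of $1+c_{23}$, which
has dimension $e\kappa$ there.

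(5) Take $R=\{(x,y,x),(y,x,y)\}$ and put $\lambda=\lambda(x,y)$,
$\hat\tau=c_{12}c_{23}$. We have $c_{23}=q$ on $V_A$ and $c_{12}=q$ on $V_B$. On
$V_R$ we have $c_{12}^3=c_{23}^3=\lambda$ and
$\hat\tau^2=c_{12}^2c_{23}c_{12}=q\lambda$. Multiply (R) by $1+q$ and eliminate
$v_A,v_B,v_P$ by (A), (B), (P):
\[
 0=\bigl(1+q+(c_{12}^{-2}+qc_{23}^2)(c_{12}^{-1}+c_{23})\bigr)v_R
  =(1+\lambda^{-1})(1+q\lambda+\hat\tau)v_R.
\]
Hence $(1+q\lambda+\hat\tau)v_R=0$. If $q\ne-1$, then $v_R$ determines $v$, and
$v_R$ lies in a fixed line because $\hat\tau$ swaps the two summands of $V_R$.
If $q=-1$, then (A) and (P) give $(1+\hat\tau)v_R=0$. So $v_R=0$ and $v_A$
determines $v$.
\end{proof}

\section{The inequality}\label{sec:ineq}

\begin{prop}\label{pro:ineq}
Assume that $\toba(V)$ has many cubic relations. Then one of the following
holds.
\begin{enumerate}
\item $e\ge2$ and $k\le3$.
\item $e=1$, $q=-1$ and $k\le6$.
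\item $e=1$, $1+q+q^2=0$ and $k\le3$.
\end{enumerate}
In the last two cases $\lambda(g,y)=-1$ for some $y\sim g$.
\end{prop}

\begin{proof}
Let $d_1$ and $d_2$ be the largest values of $\dim K_\cO$ on the orbits of size
$1$ and of width $2$, respectively. For an orbit of width $N\ge3$,
Proposition~\ref{pro:kernel} gives $\dim K_\cO-e^3\#\cO/3\le e^3(1-N/3)$.
Summing over all orbits, we get
\[
 -\frac{de}3\le\dim\ker T-\frac{(de)^3}3
 \le d\Bigl(d_1-\frac{e^3}3\Bigr)+l_2\Bigl(d_2-\frac{8e^3}3\Bigr)
 -e^3\Bigl(\frac{l_4}3+l_6\Bigr).
\]
By Lemma~\ref{lem:count} this becomes
\begin{equation}\label{eq:main}
 e^3(k^2+30k-m+8)\le24d_1+12kd_2+8e.
\end{equation}

Let $e\ge2$. Then $\kappa\le3e^2/4$, and Proposition~\ref{pro:kernel}(1),(4)
give
\[
 k^2+6k-m\le16+\frac{8+12(k-2)\kappa}{e^2}\le9k.
\]
Thus $k(k-3)\le m$. Since $m\le k$ and $3\mid m$, we get $k\le3$.

Let $e=1$, so that \eqref{eq:main} reads $k^2+30k-m\le24d_1+12kd_2$. If $q=-1$,
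then $d_1=0$ and $d_2\le3$. The inequality forces $d_2=3$ and $k(k-6)\le m$,
whence $k\le6$. If $q\ne-1$, then $d_1\le1$ and $d_2\le2$. Since $k\ge2$, the
inequality forces $d_1=1$, $d_2=2$ and $k\le3$. In particular $1+q+q^2=0$. In
both cases $d_2=2+\kappa$, so Proposition~\ref{pro:kernel}(5) gives the claim on
$\lambda$.
\end{proof}

\section{Braided racks with $k\le6$}\label{sec:racks}

The next result is also contained in the longer classification of racks in
\cite[Sections 2.3 and 3]{GHV}. We give a direct proof.

\begin{prop}\label{pro:racks}
If $k\le6$, then $X$ is isomorphic to $\mathbb{D}_3$ $(k=2)$, to $\mathcal{T}$
$(k=3)$, to $\mathcal{A}$ or $\mathcal{B}$ $(k=4)$, or to $\mathcal{C}$,
$\Aff(7,3)$ or $\Aff(7,5)$ $(k=6)$.
\end{prop}

\begin{proof}
Suppose that a non-empty subset of $X$ contains, with each element $y$, all $k$
elements not commuting with $y$. Then it is stable under every $\varphi_x$, and
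so equals $X$. Fix $x\in X$. By a cycle of $\varphi_x$ we mean one of length at
least $2$. We use Lemma~\ref{lem:cycle} throughout.

\emph{Case 1: $\varphi_x$ has a single cycle $(y_0\dots y_{k-1})$.}
If $k=2$, then $\varphi_{y_i}=(y_{i+1}\,x)$. If $k=3$, then
$\varphi_{y_i}=(y_{i+1}\,x\,y_{i-1})$. This determines $X$, which is therefore
$\mathbb{D}_3$ or $\mathcal{T}$.

If $k=4$, then $\varphi_{y_0}=(y_1\,x\,y_3\,x')$ fixes $y_0$ and $y_2$, so $x'$
commutes with $x$. Hence $\varphi_{y_i}=(y_{i+1}\,x\,y_{i-1}\,x')$, and
$x'\trid y_i=y_{i-1}$ by \eqref{eq:tri}. Again $X$ is determined, and it is
$\mathcal{B}$.

If $k=6$, then $\varphi_{y_0}$ is $(y_1\,x\,y_5\,y_2\,y_4\,w)$ or
$(y_1\,x\,y_5\,w\,y_2\,y_4)$ for some $w$. Neighbours in a cycle do not commute,
so $y_5\sim y_2$ or $y_4\sim y_1$. Conjugating by $x$ gives $y_0\sim y_3$, and
thus $w=y_3$. The two possibilities are $\Aff(7,5)$ and $\Aff(7,3)$.

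\emph{Case 2: $\varphi_x$ has several cycles, one of length $n\ge3$.}
Then there are exactly two cycles, $(z_j)$ of length $n\in\{3,4\}$ and $(y_i)$
of length at most $6-n$. Put $y=y_0$. Since $x=z_j\trid z_{j+1}$, the map
$\varphi_y$ moves at least one of any two consecutive $z_j$. We claim that
$y\trid z_j=z_l$ for some $z_l\ne z_j$. If $n=4$, then $y$ commutes with $x^2$,
so $\varphi_y$ permutes the points $z_j$ moved by $\varphi_x^2$. If $n=3$, then
one cycle of $\varphi_y$ consists of $x$ and the $y_i\ne y$. So the other one, a
$3$-cycle, contains two of the $z_j$. This proves the claim.

Now $z_j\sim z_l$ and $y=z_j\trid z_l\ne x$, which leaves only
$y=z_j\trid z_{j-1}$. For $n=3$ this is $z_{j+1}$. For $n=4$ it commutes with
$z_j\trid z_{j+1}=x$. Both are impossible.

\emph{Case 3: $\varphi_x$ is a product of two or three transpositions.}
Then $y\trid z=z\trid y$ whenever $y\sim z$. Call the sets $\{y,z,y\trid z\}$
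\emph{lines}. Two non-commuting points lie on a unique line, and each point lies
on $k/2\le3$ lines.

Suppose that a point $z$ outside a line $L=\{x,y,y'\}$ commutes with none of its
points. Then $L$, $z\trid L$ and $\{z\}$ are disjoint. Conjugation by $xz$ takes
the pair $(z\trid y,x)$ to $(y',z)$, so $x\sim z\trid y$. Likewise
$x\sim z\trid y'$. The lines through $x$ are then $L$, $\{x,z,z\trid x\}$ and
$\{x,z\trid y,z\trid y'\}$. But the line through $z\trid y$ and $z\trid y'$ is
$z\trid L$, which does not contain $x$. So a point outside a line commutes with
one or with all three of its points.

Hence there are commuting points $u,v\ne x$ on different lines through $x$. If
$k=6$, choose $w\ne x$ on the third line, commuting with $u$. We claim that
$v\sim w$. Otherwise $p=vw\trid x=vx\trid w$ commutes with $vx\trid v=x$, and
$p\sim u$. Looking at the line $\{u,p,u\trid p\}$ we get $x\sim p'$, where
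$p'=uvw\trid x$. As $p'$ commutes with none of $u,v,w$, it is one of $u\trid x$,
$v\trid x$, $w\trid x$, say the first. Then $v\trid x=w\trid x$, so $v=w$, a
contradiction. This proves the claim, and it follows that $x$ commutes with
$v\trid w$.

In the sequence $u,x,v$ if $k=4$, or $u,x,v,v\trid w$ if $k=6$, two terms fail
to commute exactly when they are neighbours. Their images under $\varphi$ thus
satisfy the Coxeter relations of $\mathbb{S}_{k/2+2}$. Since $\varphi$ is
injective by \eqref{eq:tri}, we obtain a rack morphism from the transpositions
to $X$. It is injective, because any pair of distinct transpositions is
conjugate to one mapping to $(u,x)$ or $(u,v)$. Each transposition fails to
commute with $k$ others, so the morphism is onto. Thus $X$ is $\mathcal{A}$ or
$\mathcal{C}$.
\end{proof}

\section{The Nichols algebras of dimension $432$ and $5184$}\label{sec:two}

This section is independent of the previous ones. The letters $a,b,c,d$ now
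denote vectors. We assume that $1+q+q^2=0$.

\subsection{A common model}

Let $\F=\F_3$ (case $\mathcal{T}$), or let $\F=\F_2$ and $\charf=2$ (case
$\mathbb{D}_3$). Let $V$ be spanned by vectors $v_p$, $p\in\F^2\setminus\{0\}$,
subject to $v_{-p}=-v_p$. Give $v_p$ the degree $g_p\in\mathrm{GL}(V)$, where
\[
 g_pv_r=q\,v_{r+\det(p,r)p}.
\]
Then $V$ is a Yetter-Drinfeld module over the finite group $G$ generated by the
$g_p$, with support $\mathcal{T}$ or $\mathbb{D}_3$. Put
\[
 a=v_{(1,0)},\quad b=v_{(0,1)},\quad c=v_{(-1,-1)},\quad d=v_{(1,-1)},
\]
and write $g_a,g_b,g_c,g_d$ for their degrees. In case $\mathbb{D}_3$ we have
$c=d$, and $q^{-1}g_a$, $q^{-1}g_b$, $q^{-1}g_c$ are the transpositions of
$\{a,b,c\}$. In case $\mathcal{T}$ the action is
\[
\begin{array}{c|rrrr}
 &a&b&c&d\\\hline
 q^{-1}g_a&a&-c&d&-b\\
 q^{-1}g_b&d&b&-a&-c\\
 q^{-1}g_c&-b&d&c&-a\\
 q^{-1}g_d&c&a&b&d
\end{array}
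\]
In both cases the cube of the braiding is $-1$ on $a\ot b$. The group
$\mathrm{SL}_2(\F)$ acts on $\toba=\toba(V)$ by automorphisms, among which are
\[
 \theta:(a,b,c,d)\mapsto(b,-a,d,-c),\qquad \pi:(a,b,c)\mapsto(b,c,a).
\]

Let $E$ be the subalgebra of $\toba$ generated by $a,b$, and $F$ the one
generated by $c,d$. We will prove the following.

\begin{prop}\label{pro:two}
$\Hilb_\toba=\Hilb_F\Hilb_E$. This series is $(3)_t(4)_t(6)_t(6)_{t^2}$ in case
$\mathbb{D}_3$ and $(6)_t^4(2)_{t^2}^2$ in case $\mathcal{T}$.
\end{prop}

Relations are checked with the component $\partial:\toba_n\to V\ot\toba_{n-1}$
of the comultiplication. It is injective for $n\ge1$, it commutes with $\theta$
and $\pi$, and
\[
 \partial(x_1\cdots x_n)=\sum_{i}g_{x_1}\cdots g_{x_{i-1}}x_i\ot
 x_1\cdots x_{i-1}x_{i+1}\cdots x_n .
\]
In this way one finds at once that
\begin{equation}\label{eq:basic}
 a^3=b^3=c^3=0,\qquad ab+q^2bc+qca=0,
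\end{equation}
and that $a^2,ab,ba,b^2$ are linearly independent.

\subsection{The subalgebra $E$}

Move $c$ to the right in $ca^3=0$ using \eqref{eq:basic}, and then apply
$\theta$. This gives
\begin{equation}\label{eq:four}
 aba^2-q\,baba+q^2b^2ab=0,\qquad bab^2+q\,abab+q^2a^2ba=0.
\end{equation}
So the span $D$ of $aba$ and $bab$ satisfies $Da=bD$ and $Db=aD$. A bar over a
word will mean that $a$ and $b$ are interchanged; up to sign this is $\theta$.
Put $s=a^2ba^2$. Adding $a$ times the first relation to the second times $a$,
and applying $\theta$, we get
\begin{equation}\label{eq:five}
 bab^2a+q^2ab^2ab=qs,\qquad aba^2b+q^2ba^2ba=q\bar s.
\end{equation}
These imply
\begin{equation}\label{eq:s}
\begin{gathered}
 sb+\bar sa=q(bs+a\bar s),\qquad abs=q\bar sa^2,\qquad ba\bar s=qsb^2,\\
 b^2s=q^2bsb-qsb^2.
\end{gathered}
\end{equation}
For the first formula, multiply the first relation of \eqref{eq:five} by $b$ on
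either side and eliminate $bab^2ab$. For the next two, multiply \eqref{eq:five}
on the right by $a^2$ or $b^2$. For the last, multiply the first on the left by
$b$.

Let $w_j$ be the initial segment of length $j$ of $aabbaabb\cdots$. The
\emph{standard words} are the following words and their bars, except that
$a\bar s$ is omitted.
\[
\begin{array}{lll}
 \text{Type 0:}& w_j\ (j\ge0),& bw_j\ (j\ge1).\\
 \text{Type 1:}& bab\,w_j\ (j\ge0),& ab\,w_j\ (j\ge2).\\
 \text{Type 2:}& s\bar w_j\ (j\ge0),& bs\bar w_j\ (j\ge0).
\end{array}
\]
Their numbers in lengths $0,1,2,\dots$ are $1,2,4,6,8,10,11,12,12,\dots$. The
words of type 0 are those avoiding $a^3,b^3,aba,bab$, and we call them
\emph{rigid}. There are four in each length $n\ge2$, and each of these extends
uniquely on either side to a longer rigid word. Let $I_1\subseteq E$ be the span
of the words of types 1 and 2, and $I_2$ the span of those of type 2.

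\begin{lemma}\label{lem:span}
The standard words span $E$. Both $I_1$ and $I_2$ are ideals of $E$. Moreover,
$I_1=ED=DE$ and $D^3=0$.
\end{lemma}

\begin{proof}
Multiply a standard word on the left by $a$ or $b$. Up to $\theta$, the only
products that are not visibly zero or standard are $a\bar s$, which lies in
$I_2$ by \eqref{eq:s}, and
\begin{align*}
 b\cdot bab\,w_j&=q^2baba\,w_j-q\,aba^2w_j,\\
 a\cdot bab\,w_j&=-q^2ba\,\bar w_{j+2}-q\,a^2ba\,w_j\quad(j\ge1),\\
 a\cdot bs\bar w_j&=q\bar sw_{j+2},\\
 b\cdot bs\bar w_j&=q^2bsb\bar w_j-qsb^2\bar w_j.
\end{align*}
Each word on the right is zero or standard, and the type never drops. So the
standard words span $E$, and $I_1,I_2$ are left ideals. It follows that
$I_1=ED=DE$.

The space $D^2$ is spanned by $sb,bs,\bar sa,a\bar s$. Indeed, $sb\in aDab$ and
$bs\in baDa$ lie in $D^2$. Conversely $bab\cdot bab=qsb-q^2a\bar s$ and
$aba\cdot bab=q^2sb+qa\bar s$ by \eqref{eq:five} and \eqref{eq:four}, and we may
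apply $\theta$. As $ED^2=D^2E$, we see that $I_2=\fie s+\fie\bar s+ED^2$ is an
ideal. Finally $aba\,s=0$ and $bab\,s=qb\bar sa^2=0$. Hence $Ds=0$ and
$Dbs=aDs=0$, and with $\theta$ this gives $D^3=0$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $n\ge3$, and assume that the standard words of length $n-1$ are linearly
independent. Then every non-trivial linear relation among those of length $n$
involves all four rigid words.
\end{lemma}

\begin{proof}
We apply $\partial$ to the relation, using
\begin{equation}\label{eq:der}
\begin{aligned}
 \partial(aba)&=a\ot ba-qc\ot a^2-q^2b\ot ab,\\
 \partial(bab)&=b\ot ab+qd\ot b^2+q^2a\ot ba,\\
 \partial(s)&=-q^2(a\ot aba^2+c\ot a^2ba).
\end{aligned}
\end{equation}

\emph{Type 0.} Work modulo $V\ot I_1$, where
$\partial(\xi y)\equiv\partial(\xi)y$ for $\xi\in D$, $y\in E$. Let
$x_1\cdots x_{n+1}$ be rigid. By \eqref{eq:der}, the term
$x_1\ot x_2\cdots x_n$ does not occur in $\partial I_1$. Deleting a letter from
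an inner block $aa$ or $bb$ of a rigid word gives a word in $I_1$. So our term
occurs in $\partial(x_1\cdots x_n)$ with coefficient $1$ or $1+q\ne0$, and
otherwise only in $\partial(x_2\cdots x_{n+1})$. Thus if a rigid word is
involved, so is its shift, and hence all four are. Assume from now on that none
is involved.

\emph{Type 1.} Modulo $V\ot I_1$ we have $\partial I_2\equiv0$ and
\[
 \partial(bab\,w_j)\equiv qd\ot\bar w_{j+2}+b\ot ab\,w_j+q^2a\ot ba\,w_j,\qquad
 \partial(ab\,w_j)\equiv a\ot bw_j\quad(j\ge2).
\]
Among the words of type 1, only $bab\,w_{n-3}$ produces the second tensor factor
$\bar w_{n-1}$. So this word is not involved, and neither is its bar. Then the
second formula excludes $ab\,w_{n-2}$ and its bar.

\emph{Type 2.} For $n=5$, the tensor $\partial s$ has a non-zero $a$-component
and $\partial\bar s\ne0$ has none. For $n\ge6$ we work modulo $V\ot I_2$. By
\eqref{eq:der}, \eqref{eq:four} and \eqref{eq:five},
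\begin{align*}
 \partial(s\bar w_j)&\equiv-q^2a\ot ab\,w_{j+2}+qc\ot abab\,\bar w_j\quad(j\ge1),\\
 \partial(bs\bar w_j)&\equiv-d\ot bab\,w_{j+2}-qa\ot aba^2b\,\bar w_j .
\end{align*}
The last term of each line vanishes for $j\ge2$. If $n\ge7$, then
$bab\,w_{n-4}$ arises only from $bs\bar w_{n-6}$. So this word and its bar are
not involved, and the first line excludes the other two. If $n=6$, then $abab^2$
arises only from $sb$, and $bab^2a$ only from $\bar sa$, while
$\partial(bs)\not\equiv0$. Hence the relation is trivial.
\end{proof}

\begin{lemma}\label{lem:ell}
The least length $\ell$ in which the standard words are linearly dependent is
$6$ in case $\mathcal{T}$ and $12$ in case $\mathbb{D}_3$. The relation of
length $\ell$ is unique up to a scalar, and it is
\begin{align}
 w_6+\bar w_6-a\bar w_5+bw_5&=0&&\text{in case }\mathcal{T},\label{eq:z6}\\
 w_{12}+\bar w_{12}+a\bar w_{11}+bw_{11}&=0&&\text{in case }\mathbb{D}_3.\notag
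\end{align}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:indep}. Since $\toba$ is $G$-graded, that
lemma also shows that the four rigid words of length $\ell$ have the same
$G$-degree.

\emph{Case $\mathcal{T}$.} As $g_a\ne g_b$ and $g_ag_b^2\ne g_b^2g_a$, the words
$w_n$ and $a\bar w_{n-1}$ have different degrees for $n=3,4,5$. So $\ell\ge6$.
For $y=w_6-a\bar w_5$ we find, using \eqref{eq:five},
\[
 \partial y=-a\ot\bar w_5-b\ot w_5-c\ot aba^2b+d\ot bab^2a.
\]
This changes sign under $\theta$, so $y+\theta y=0$.

\emph{Case $\mathbb{D}_3$.} Here $g_a^2=g_b^2=q^2$, so equality of the degrees
forces $4\mid\ell$. Modulo $V\ot I_1$ we then have
\begin{align*}
 \partial w_\ell&\equiv q^2a\ot a\bar w_{\ell-2}+q^\ell b\ot w_{\ell-1},\\
 \partial(a\bar w_{\ell-1})&\equiv a\ot\bar w_{\ell-1}+q^{\ell-1}a\ot a\bar w_{\ell-2}.
\end{align*}
So in the relation each rigid word has $q^\ell$ times the coefficient of its
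shift. Thus $q^{4\ell}=1$, and $12\mid\ell$. From \eqref{eq:s} and its image
under $\theta$ we get $b^2sb^2=a^2\bar sa^2=0$, and therefore
\begin{align*}
 \partial w_{12}&=q^2a\ot a\bar w_{10}+qb\ot s\bar w_6+qa\ot w_6\bar s+b\ot w_{11},\\
 \partial(a\bar w_{11})&=a\ot\bar w_{11}+c\ot ab\,w_9+q^2a\ot a\bar sw_5
   +a\ot a\bar w_4\bar sa\\
 &\qquad+q^2c\ot a\bar w_8ba+q^2a\ot a\bar w_{10}.
\end{align*}
The same relations give $b^2a^2\bar s=q^2b^2a\bar sa=bsb^2a$, and hence
$w_6\bar s=qa\bar sw_5$ and $a\bar w_4\bar sa=q\bar sw_6$. Next apply
\eqref{eq:five} to the last five letters of $a\bar w_8ba$, and then use three
times the rule $abab\,w_j=q^2ba\,\bar w_{j+2}$ $(j\ge2)$ or its bar:
\[
 a\bar w_8ba=q\,ab^2a\cdot abab\,w_3=ab\cdot baba\,\bar w_5
 =q^2abab\,w_7=q\,ba\,\bar w_9 .
\]
So $y=w_{12}+a\bar w_{11}$ satisfies
\[
 \partial y=a\ot\bar w_{11}+b\ot w_{11}+c\ot(ab\,w_9+ba\,\bar w_9)
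 +q(b\ot s\bar w_6+a\ot\bar sw_6).
\]
This is fixed by $\theta$, so $y+\theta y=0$.
\end{proof}

We now use Skryabin's theorem \cite[Theorem 6.1]{Sk}: a finite-dimensional right
coideal subalgebra of a weakly finite Hopf algebra is a Frobenius algebra, and
the Hopf algebra is free over it on either side. Passing to the opposite algebra
and coalgebra gives the same for left coideal subalgebras. The bosonization
$H=\toba\#\fie G$ is graded with finite-dimensional components, hence weakly
finite. Both $E$ and $\fie[a]/(a^3)$ are left coideal subalgebras of $H$.

\begin{lemma}\label{lem:HE}
$\Hilb_E(t)=(2)_{t^2}(6)_t(\ell)_t$.
\end{lemma}

\begin{proof}
Multiply the relation of Lemma~\ref{lem:ell} on the right by words of length one
or two. This shows that $E/I_1$ has dimension at most $2$ in degree $\ell+1$ and
vanishes in higher degrees. So $\dim E_{\ell+1}\le10$, and for $n\ge\ell+2$ we
have $\dim E_n\le8$ and $E_n=E_{n-3}D$. Since $D^3=0$, the algebra $E$ is
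finite-dimensional. It is therefore a connected graded Frobenius algebra, and
$\Hilb_E$ is palindromic.

In case $\mathbb{D}_3$ the dimensions in degrees $0,\dots,12$ are
$1,2,4,6,8,10,11,12,12,12,12,12,11$. The maximum is attained exactly in degrees
$7,\dots,11$, so the top degree is $18$.

In case $\mathcal{T}$ the dimensions in degrees $0,\dots,6$ are
$1,2,4,6,8,10,10$. The maximum is attained in degrees $5,6$ and possibly $7$, so
the top degree is $11$ or $12$. The first would give $\dim E=62$. But $E$ is a
direct summand of $H$, hence projective over the local algebra $\fie[a]/(a^3)$,
so $3\mid\dim E$. The top degree is thus $12$.

In both cases $\Hilb_E$ and $(2)_{t^2}(6)_t(\ell)_t$ are palindromic of degree
$\ell+6$ and agree up to the middle.
\end{proof}

\subsection{The tensor decomposition}

\begin{lemma}\label{lem:Trel}
In case $\mathcal{T}$ the following relations hold:
\begin{gather}
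 ac=q\,da-q^2cd,\qquad \gamma:=cba+q\,bac+q^2acb=0,\label{eq:gamma}\\
 \eta:=c^2b^2+q\,b^2a^2+q^2a^2c^2-q^2cb^2a-ba^2c-q\,ac^2b=0,\label{eq:eta}\\
 (1+\pi+\pi^2)(bcb^2a^2+b^2a^2bc)=0.\label{eq:six}
\end{gather}
\end{lemma}

\begin{proof}
The relations \eqref{eq:gamma} are checked with $\partial$. For the second one,
note that $\gamma=(1+q\pi^{-1}+q^2\pi^{-2})(cba)$ and
$\partial(cba)=c\ot ba+qd\ot ca-q^2a\ot cb$, and use \eqref{eq:basic}.

The map $\delta(y)=q(dy-(g_dy)d)$ satisfies
$\delta(yy')=\delta(y)y'+(g_dy)\delta(y')$. By \eqref{eq:gamma} and its images
under $\pi$, it sends $a,b,c$ to $ac,ba,cb$. Expanding $\delta(\gamma)$ gives
$\eta$.

Using \eqref{eq:basic}, we find that $\partial(bcb^2a^2+b^2a^2bc)$ equals
\[
 -a\ot(bcb^2a+q\,b^2a^2c)+b\ot(cb^2a^2-q^2ba^2bc)+c\ot(q\,bcba^2-b^2aca).
\]
So $\partial$ maps the left side of \eqref{eq:six} to $(1+\pi+\pi^2)(a\ot Y)$,
where
\[
 Y=-bcb^2a-q\,b^2a^2c+ba^2c^2-q^2ac^2ab+q\,cacb^2-c^2bab.
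\]
Finally, by \eqref{eq:basic},
\begin{align*}
 Y-qb\eta-q\gamma cb+c\gamma b&=-(q\,bc+ca)cb^2-ac(bc+q^2ca)b\\
 &=a(q^2bc+q\,ca)b^2=-a^2b^3=0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:two}]
We first show that $\toba=FE$. Put $L=\toba a+\toba b$ and $L'=c\toba+d\toba$.
If $\toba_{n-1}\subseteq FE$, then $L_n+L'_n\subseteq FE$ and
$\toba_n\subseteq L_n+L'_n+E_{n-1}c+E_{n-1}d$. By induction and by symmetry
under $\theta$, it suffices to prove that $Ec\subseteq L+L'$. By
\eqref{eq:basic} we have $bc\in L$, and hence $ad\in L$. This settles case
$\mathbb{D}_3$, where $c=d$.

In case $\mathcal{T}$, \eqref{eq:gamma} gives $ac\in L'$ and $bac\in L\cap L'$.
So $yc\in L$ for each word $y$ ending in $b$ or $ba$. This covers $I_1=ED$. By
\eqref{eq:z6} it also covers the rigid words ending in $w_6$. Apart from $1$ and
$a$, only $y=a^2,\ ba^2,\ b^2a^2,\ ab^2a^2$ remain. Modulo $L$, \eqref{eq:gamma}
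gives
\begin{gather*}
 a^2c\equiv-q^2ac\cdot d\in L',\qquad ba^2c\equiv-q^2bac\cdot d\in L',\\
 b^2a^2c\equiv-q^2b\cdot bac\cdot d=q\,bcb\cdot ad+bac\cdot bd\in L+L'.
\end{gather*}
By \eqref{eq:eta} we have $ab^2a^2c\equiv q^2aba^2c^2$. The word $aba^2c^2$ is
one of the six terms of \eqref{eq:six}, and the other five end in $a$ or $b$ or
$bc$, so they lie in $L$. Thus $\toba=FE$, and $\Hilb_\toba\le\Hilb_F\Hilb_E$
coefficientwise.

For the opposite inequality, write the component $\toba_n\to\toba_{n-1}\ot V$ of
the comultiplication as $\sum_x\partial_x\ot x$, with $x\in\{a,b,c,d\}$. The
skew derivations $\partial_a,\partial_b$ vanish on $F$, so they are left
$F$-linear. On $\toba_n$, the functional $\partial_{x_1}\cdots\partial_{x_n}$
takes the coefficient of $x_1\ot\dots\ot x_n$ after applying $S_n$. So the
functionals with all $x_i\in\{a,b\}$ span a space of dimension
$\dim S_n^{\mathsf T}(U^{\ot n})$, where $U=\fie a+\fie b$ and the transpose
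refers to the monomial basis. The transposed braiding is
$v_r\ot v_p\mapsto q\,v_p\ot v_{r-\det(p,r)p}$. Hence reversing the tensor
factors and applying $v_{(i,j)}\mapsto v_{(j,i)}$ to each of them conjugates
$S_n^{\mathsf T}$ into $S_n$. This preserves $U^{\ot n}$, so the dimension in
question is $\dim E_n$.

We can therefore choose, for each $n$, exactly $\dim E_n$ elements
$y_i\in\toba_n$ and as many left $F$-linear operators $P_i$ of degree $-n$, such
that $P_i(y_j)=\delta_{ij}$ whenever $\deg y_j\le\deg y_i$. The $y_i$ are left
linearly independent over $F$: given a relation, apply $P_i$ for a $y_i$ of
highest degree in it. Thus $\Hilb_\toba\ge\Hilb_F\Hilb_E$.

In case $\mathbb{D}_3$ we have $F=\fie[c]/(c^3)$. In case $\mathcal{T}$ an
element of $\mathrm{SL}_2(\F_3)$ maps $(a,b)$ to $(d,c)$, so $F\simeq E$.
Lemma~\ref{lem:HE} and $(2)_{t^2}(12)_t=(4)_t(6)_{t^2}$ now give the two series.
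\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We return to the setting of Section~\ref{sec:NA}. For $y\sim g$ put
$y_i=g^i\trid y$ and $h=y_0y_2$. By Lemma~\ref{lem:cycle}, $h$ commutes with
$g$, so $h=y_iy_{i+2}$ for all $i$. In particular, $h$ does not depend on $y$ if
$X$ is $\mathbb{D}_3$, $\mathcal{T}$ or $\mathcal{B}$. Let $g'$ stand for any
element of $X\setminus\{g\}$ commuting with $g$. We use two facts from
\cite[Section 5 and Table 1]{GHV}, both valid over any field.
\begin{itemize}
\item[(a)] The centralizer of $g$ in the enveloping group
$G_X=\langle X\mid xy=(x\trid y)x\rangle$ is generated by $g$ if $X$ is
$\mathbb{D}_3$, $\Aff(7,3)$ or $\Aff(7,5)$; by $g$ and $h$ if $X=\mathcal{T}$;
and by $g$ and the elements $g'$ if $X$ is $\mathcal{A}$, $\mathcal{B}$ or
$\mathcal{C}$.
\item[(b)] In the rows of Table~\ref{tab:list} with $q=-1$, the Hilbert series
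of $\toba(V)$ is as listed.
\end{itemize}
The group $C_G(g)$ is the stabilizer of $g\in X$, so it is the image of the
centralizer in (a).

Suppose that $e=1$. Let $0\ne v\in V_g$ and $w=y_1v=q^{-1}gyv\in V_y$. Then
$c^3(v\ot w)=ygw\ot w$ and $ygw=q^{-1}hg^2v$. Hence
\begin{equation}\label{eq:lambda}
 \lambda(g,y)=q\,\rho(h).
\end{equation}

\subsection{The implication (4)$\Rightarrow$(1)}

For $q=-1$ this is (b). In the other two rows, (a) and \eqref{eq:lambda} show
that the braided vector space $V$ is determined by $X$, $q$ and the condition
$\lambda=-1$. So $V$ is the model of Section~\ref{sec:two}, and
Proposition~\ref{pro:two} applies.

\subsection{The implication (3)$\Rightarrow$(4)}

By Propositions~\ref{pro:ineq} and~\ref{pro:racks}, $X$ is one of the seven
racks of Table~\ref{tab:list}. If $e\ge2$, then $X$ is $\mathbb{D}_3$ or
$\mathcal{T}$. But then $C_G(g)$ is abelian by (a), a contradiction. So $e=1$,
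and $q\rho(h)=-1$ for some $y\sim g$ by \eqref{eq:lambda}. Moreover $q=-1$,
unless $1+q+q^2=0$ and $X$ is $\mathbb{D}_3$ or $\mathcal{T}$.

\emph{The rack $\mathbb{D}_3$.} Since $g^2$ is central, $h=y^2=g^2$, and so
$q^3=-1$. If $1+q+q^2=0$, this forces $\charf=2$.

\emph{The rack $\mathcal{T}$.} The equation $\rho(h)=-q^{-1}$ gives the two rows
of the table.

\emph{The rack $\mathcal{B}$.} Here $g'=y_1\trid y_0$ and $g=y_1\trid y_2$, so
$g'g=y_1\trid h$. As $h=y_1y_3$ commutes with $y_1$, we get $h=g'g$. Thus
$\rho(g')=-1$.

\emph{The racks $\mathcal{A}$ and $\mathcal{C}$.} Since $g^2$ is central,
$g'^2=g^2$ and $\rho(g')=\pm1$. For $\mathcal{C}$ the three elements $g'$ are
conjugate in $C_G(g)$, so the sign is the same for all of them.

\emph{The racks $\Aff(7,3)$ and $\Aff(7,5)$.} The table requires only $q=-1$.
\qed

\section*{Appendix. The Nichols algebras of Theorem~\ref{thm:main}}

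Table~\ref{tab:list} restates the lists of \cite{HLV} without a labelling of the
racks. Here $q=\rho(g)$, the element $h$ is $y\,(g^2\trid y)$ for any $y\in X$
not commuting with $g$, and $g'$ is any element of $X\setminus\{g\}$ commuting
with $g$. For $\mathcal{T}$, the element $h$ is $x_2x_4$ in the notation of
\cite[\S7.2]{HLV}.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|r|}
\hline
Rack&Character $\rho$&Hilbert series&Dimension\\\hline
$\mathbb{D}_3$&$q=-1$&$(2)_t^2(3)_t$&$12$\\
$\mathbb{D}_3$&$1+q+q^2=0$, $\charf=2$&$(3)_t(4)_t(6)_t(6)_{t^2}$&$432$\\
$\mathcal{T}$&$q=-1$, $\rho(h)=1$, $\charf=2$&$(2)_t^2(3)_t^2$&$36$\\
$\mathcal{T}$&$q=-1$, $\rho(h)=1$, $\charf\ne2$&$(2)_t^2(3)_t(6)_t$&$72$\\
$\mathcal{T}$&$1+q+q^2=0$, $\rho(h)=-q^{-1}$&$(6)_t^4(2)_{t^2}^2$&$5184$\\
$\mathcal{A}$&$q=-1$, $\rho(g')=\pm1$&$(2)_t^2(3)_t^2(4)_t^2$&$576$\\
$\mathcal{B}$&$q=-1$, $\rho(g')=-1$&$(2)_t^2(3)_t^2(4)_t^2$&$576$\\
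$\Aff(7,3)$&$q=-1$&$(6)_t^6(7)_t$&$326592$\\
$\Aff(7,5)$&$q=-1$&$(6)_t^6(7)_t$&$326592$\\
$\mathcal{C}$&$q=-1$, $\rho(g')=\pm1$&$(4)_t^4(5)_t^2(6)_t^4$&$8294400$\\
\hline
\end{tabular}
\medskip
\caption{Racks, characters and Hilbert series}\label{tab:list}
\end{table}

\end{document}
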